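\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[The full range of $L^p$ estimates]{The full range of $L^p$ estimates for Calder\'on's second commutator with one average dropped}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palsson's trilinear operator is obtained by dropping one average in Calder\'on's second commutator. We show that it maps $L^{p_1}\times L^{p_2}\times L^{p_3}$ into $L^p$, for H\"older exponents, exactly when $1<p_1,p_2,p_3\le\infty$ and $p<\infty$. Thus $p$ goes down to $\frac13$. We prove the weak type estimate at $p_1=1$ and determine when the bounds are uniform near the two degenerate slopes. The estimates extend to commutators of every order, with linear growth, and to operators of Cauchy integral type. The proof combines a local estimate of Alves and Grafakos with a new square function estimate near $L^1\times L^1$.
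\end{abstract}
\maketitle

\section{Introduction}

\subsection{History}
For a locally integrable function $a$ with primitive $A$ write
$$ m_a(x,t)=\int_0^1a(x+\alpha t)\,d\alpha=\frac{A(x+t)-A(x)}{t}. $$
The $k$-th Calder\'on commutator has the kernel $m_a(x,t)^k/t$. Calder\'on \cite{C} bounded the first one. Coifman, McIntosh and Meyer \cite{CMM} obtained bounds that are polynomial in $k$. Freezing $\alpha$ in the first commutator produces the bilinear Hilbert transform, which Lacey and Thiele \cite{LT} bounded into $L^r$ for $r>\frac23$. For estimates uniform in the slope see \cite{GL,UW}. The range $r>\frac12$ was reached very recently, by Alves and Grafakos \cite{AG1} and by Cao, Yang, Yuan and Zhao \cite{CYYZ} for the symmetric transform, and by Alves and Grafakos \cite{AG2} for all slopes.

\subsection{Motivation}
Freezing one of the two averages in the second commutator gives the operator of Palsson \cite{P},
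$$ T_\beta(f_1,f_2,f_3)(x)=p.v.\int_\R m_{f_1}(x,t)f_2(x+\beta t)f_3(x+t)\frac{dt}{t}. $$
The basic question is for which exponents
\begin{equation}\label{main}
\|T_\beta(f_1,f_2,f_3)\|_p\le C\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p_3},\qquad \frac1p=\frac1{p_1}+\frac1{p_2}+\frac1{p_3}.
\end{equation}
In connection with Wu's work on water waves \cite{W}, Palsson also asked for estimates with a power or an analytic function of $m_a$ in place of $m_{f_1}$.

\subsection{Known estimates}
Let $\beta\notin\{0,1\}$ and $1<p_j\le\infty$. The main theorem of \cite{P} gives \eqref{main} when
$$ \frac12<p<\infty\quad\text{and}\quad\frac1{p_2}+\frac1{p_3}<\frac32. $$
Whether $\frac12$ can be lowered to $\frac25$ is left open there. The case $p_1=\infty$ also follows from the modulation invariant $T(1)$ theorem \cite{BDNTTV}, which stops at $p=\frac23$. We know of no later improvement of this range. The recent bounds for the trilinear Hilbert transform \cite{O1,H} concern fixed slopes and target exponents above $\frac23$.

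\subsection{Result}
We remove both restrictions.

\begin{theorem}\label{thm1}
Let $\beta\in\R\setminus\{0,1\}$ and $0<p_1,p_2,p_3\le\infty$. Then \eqref{main} holds for all Schwartz functions if and only if
\begin{equation}\label{range}
1<p_1,p_2,p_3\le\infty\quad\text{and}\quad p<\infty.
\end{equation}
If $p_1=1$ and $1<p_2,p_3\le\infty$, it holds with $L^{p,\infty}$ in place of $L^p$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{range}. The best constant in \eqref{main} is locally bounded on $\R\setminus\{0,1\}$. It stays bounded as $\beta\to0$ if and only if $\frac1{p_1}+\frac1{p_3}>0$, and as $\beta\to1$ if and only if $\frac1{p_2}+\frac1{p_3}<1$.
\end{theorem}

The positive statements are special cases of a theorem about
\begin{equation}\label{general}
T(\vec b;f,g)(x)=p.v.\int_\R\Phi(m_a(x,t))\prod_{i=1}^km_{b_i}(x,t)\,f(x+\beta t)g(x+t)\frac{dt}t.
\end{equation}
Here $k\ge0$, $a$ is measurable with values in a compact convex subset of $\mathbb C^n$, and $\Phi$ is a Lipschitz function on that set. We estimate the smooth truncations defined in Section \ref{notation}, uniformly. By Fatou's lemma the estimates pass to the principal value whenever it exists almost everywhere.

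\begin{theorem}\label{thm3}
Let $\beta\notin\{0,1\}$ and $1<q_1,\dots,q_k,p_2,p_3\le\infty$. Put $\frac1{p_1}=\sum_i\frac1{q_i}$ and assume $p<\infty$. Then
$$ \|T(\vec b;f,g)\|_p\le C\big(\|\Phi\|_\infty+\Lip(\Phi)\|a\|_\infty\big)\prod_{i=1}^k\|b_i\|_{q_i}\,\|f\|_{p_2}\|g\|_{p_3}, $$
where $C$ depends only on $\beta,k,n$ and the exponents. If some of the $q_i$ equal $1$, the same holds with $L^{p,\infty}$ on the left. The constant $C$ is locally bounded in $\beta$, and stays bounded as $\beta\to0$ or $\beta\to1$ under the respective conditions of Theorem \ref{thm2}.
\end{theorem}

We make no claim of uniformity as $|\beta|\to\infty$.

\subsection{Approach}
The wave packet models of the bilinear Hilbert transform are unbounded below $\frac23$ \cite{L}, so we work with the kernel rather than the symbol. As in Jones's treatment of the Cauchy integral \cite{J}, on each dyadic interval the kernel is a multiple of $1/t$ up to an error that is square summable in the Carleson sense. The main term and one paraproduct are controlled by a local estimate from the preprint \cite{AG2}, quoted as Theorem \ref{AG}. This is the only non-classical result that we use without proof.

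The rest of the error consists of general H\"older kernels with mean zero, which Theorem \ref{AG} does not cover. For them we prove a square function estimate, Theorem \ref{square}. (H\"older kernels in the Lacey--Thiele range are studied in \cite{BDNTTV,BD}.) We lift the two inputs to the plane and bound the square function by box norms. This step uses the telescoping method of Kova\v c \cite{K} in the Gaussian form of \cite{D,DKST}; compare also \cite{O2}. Box norms are efficient for functions that do not concentrate on any product set, and an absorption argument reduces the problem to such functions. Removing concentrated pieces along a tree is an idea of \cite{AG1}, density increments also appear in \cite{CYYZ}, and our notion of a spread function is a variant of that in \cite{KLM}. The absorption is in the spirit of the Christ--Kiselev lemma \cite{CK}.

Finally, unbounded $b_i$ are treated by Lipschitz approximation of their primitives, an idea that goes back to C.~P.~Calder\'on \cite{CP}.

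\section{Notation}\label{notation}

We write $X\lesssim Y$ for $X\le CY$. Constants never depend on the functions, the truncation or the trees. The letters $\ell,\ell',\ell_0,\ell_1$ denote elements of $2^{\mathbb Z}$, and $\varphi_s(t)=s^{-1}\varphi(t/s)$. We write $\gamma$ for the standard Gaussian density and $\kappa=\gamma'$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$.

The average of $f$ over an interval $V$ is $\langle f\rangle_V$. We let $M$ be the uncentered maximal operator and $M_vf=(M|f|^v)^{1/v}$. For an interval $J$ with center $c_J$ put
$$ [f]_{v,J}=\sup_{V\supseteq J}\langle|f|^v\rangle_V^{1/v},\qquad \tilde\chi_J(x)=\Big(1+\frac{|x-c_J|}{|J|}\Big)^{-1}. $$

Fix an even smooth $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$ and let $\zeta(t)=(\chi(t)-\chi(2t))/t$. The truncation $T^{\ell_0,\ell_1}$ of \eqref{general} has $\sum_{\ell_0\le\ell\le\ell_1}\zeta_\ell(t)$ in place of $1/t$. In estimating it we may assume that $f,g,b_i$ are bounded, compactly supported and not zero.

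\section{Trees}

A \emph{tree} with top $P$, in $\R$ or $\R^2$, is a finite nonempty collection of dyadic subcubes of a dyadic cube $P$ which contains, with each member $Q$, all dyadic $Q'$ with $Q\subseteq Q'\subseteq P$. A subtree may have any top. For a nonnegative sequence indexed by dyadic cubes let
$$ \|\lambda\|_C^2=\sup_P\frac1{|P|}\sum_{Q\subseteq P}\lambda_Q^2|Q|. $$

\begin{lemma}\label{levels}
On a finite union of trees with disjoint tops, let $\omega^1,\dots,\omega^N$ be positive functions which do not decrease on passing to a subcube. Put $\omega=\prod_i\omega^i$ and $\omega^*=\max_Q\omega_Q1_Q$. For each $j\in\mathbb Z$, the collection $\{Q:2^j\le\omega_Q<2^{j+1}\}$ is a union of trees with disjoint tops contained in $\{\omega^*\ge2^j\}$. On each of these \emph{level trees} every $\omega^i$ is at most twice its value at the top. The sum over all their tops satisfies $\sum_P\omega_P^r|P|\lesssim_r\int(\omega^*)^r$ for $r>0$.
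\end{lemma}

\begin{proof}
Take the maximal cubes of the collection as tops. All factors increase from a top downwards, while their product at most doubles. Finally $\sum_j2^{jr}|\{\omega^*\ge2^j\}|\lesssim\int(\omega^*)^r$.
\end{proof}

\begin{theorem}[{Alves and Grafakos \cite[Proposition 2.1]{AG2}}]\label{AG}
There are absolute constants $C,K$ and Schwartz functions $\rho,\psi$, with $\widehat\psi$ compactly supported away from the origin and
\begin{equation}\label{partition}
\sum_{j\in\mathbb Z}\rho(x-j)=1,\qquad\sum_\ell\widehat\psi(\ell\xi)=-i\sgn\xi,
\end{equation}
for which the following holds. Let either $a_1=1$ and $a_2\in[-1,\frac12]\setminus\{0\}$, or $1<a_1<2$ and $a_2=1$. Put $D=(|a_1|+|a_2|)/|a_1-a_2|$, $\rho_J(x)=\rho((x-c_J)/|J|)$ and
$$ \Lambda_J(f,g,h)=\iint\rho_J(x)\psi_{|J|}(t)f(x-a_1t)g(x-a_2t)h(x)\,dt\,dx. $$
Let $\cS$ be a tree with top $I$ and $0<d_1,d_2\le1$. Suppose that $f,g,h$ are supported in $I$ and bounded by $1$, that $f$ vanishes off a set of measure at most $d_1|I|$, and that $[g]_{1,J}\le d_2$ for $J\in\cS$. Then
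$$ \sum_{J\in\cS}|\Lambda_J(f,g,h)|\le CDd_1d_2|I|\log^K\Big(2+\frac D{d_1d_2}\Big). $$
\end{theorem}

Through Section \ref{bounded} we fix real parameters with
\begin{equation}\label{slopes}
|\sigma_0|\le\Gamma,\qquad0<|\sigma_2|\le|\sigma_1|\le\Gamma,\qquad|\sigma_1-\sigma_2|\ge1/\Gamma.
\end{equation}
Constants will depend on them only through $\Gamma$. We have $(\sigma_1,\sigma_2)=-c(a_1,a_2)$ for a pair as in Theorem \ref{AG} and some $c$ with $|c|\sim1$. Substitute $ct$ for $t$ and rename $c\psi(ct)$ as $\psi(t)$. This preserves \eqref{partition}, and $\Lambda_J$ now contains $f(x+\sigma_1t)g(x+\sigma_2t)$. For $v>1$ and $f,g,h$ supported in $I$ we get
\begin{equation}\label{AGstrong}
\sum_{J\in\cS}|\Lambda_J(f,g,h)|\lesssim|I|\,\langle|f|^v\rangle_I^{1/v}\max_{J\in\cS}[g]_{v,J}\,\|h\|_\infty.
\end{equation}
Indeed, normalize the three factors to be $1$ and split $f$ over the sets $\{|f|\le1\}$ and $\{2^{j-1}<|f|\le2^j\}$, $j\ge1$. The $j$-th piece divided by $2^j$ has $d_1\lesssim2^{-jv}$. Treat $g$ in the same way and sum.

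Our main new estimate concerns the quantities
$$ S_J^{\alpha_1,\alpha_2}(f,g)=\frac1{|J|^2}\iint_{3J\times3J}\int_{|J|/2}^{|J|}\Big|\int f(y+\alpha_1t)g(z+\alpha_2t)\kappa_s(t)\,dt\Big|\frac{ds}s\,dy\,dz. $$

\begin{theorem}\label{square}
Let $v>1$ and $|\alpha_1|,|\alpha_2|\le\frac12$. For every tree $\cS$ with top $I$ and all bounded $f,g$,
$$ \sum_{J\in\cS}\lambda_J|J|\,S_J^{\alpha_1,\alpha_2}(f,g)\le C_v\|\lambda\|_C\,|I|\max_{J\in\cS}[f]_{v,J}\max_{J\in\cS}[g]_{v,J}. $$
\end{theorem}

\noindent The proof is given in Sections \ref{box}--\ref{squareproof}.

\section{Kernel}\label{kernel}

Normalize $\|\Phi\|_\infty+\Lip(\Phi)\|a\|_\infty\le1$. For an interval $V$ put $u(V)=\Phi(\langle a\rangle_V)$. Let $U(x,t)=u(V)$, where $V$ has the endpoints $x+\sigma_0t$ and $x+(\sigma_0+1)t$. We will decompose
$$ K(x,t)=U(x,t)\sum_{\ell_0\le\ell\le\ell_1}\zeta_\ell(t). $$

\begin{lemma}\label{carleson}
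There is a function $0\le\lambda(x,s)\lesssim1$ on $\R\times(0,\infty)$ with the following properties.
\begin{itemize}
\item[a)] $\lambda(x',s)\le(1+|x-x'|/s)\lambda(x,s)$. Moreover $s^{-1/8}\lambda(x,s)$ decreases and $s^{5/8}\lambda(x,s)$ increases in $s$.
\item[b)] The sequence $\lambda_J=\lambda(c_J,|J|)$ has $\|\lambda\|_C\lesssim1$.
\item[c)] Let $V,V'$ have lengths $\sim s$ and lie within $O(s)$ of $x$. If their corresponding endpoints differ by at most $\epsilon s$, where $\epsilon\lesssim1$, then $|u(V)-u(V')|\lesssim\epsilon^{1/4}\lambda(x,s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\eta$ with $\widehat\eta\in C_c^\infty(\R\setminus\{0\})$ and $\sum_\ell\widehat{\eta'}(\ell\xi)=1$ for $\xi\ne0$. For dyadic $J$ of length $\ell$ let
$$ o_J=\Lip(\Phi)\sup_J\big(|a*\eta_\ell|+|a*(\eta')_\ell|+|a*(\eta'')_\ell|\big). $$
The inequality $\sup_J|H|^2\lesssim\langle|H|^2+\ell^2|H'|^2\rangle_J$ and the standard Carleson measure estimate for bounded functions give $\|o\|_C\lesssim1$. Define
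$$ \lambda(x,s)^2=\sum_J\frac{(s|J|)^{1/4}}{(s+|J|+|x-c_J|)^{3/2}}\,o_J^2|J|. $$
Then a) is clear, and $o_J\lesssim\lambda_J$. Also
$$ \int_I\int_0^{|I|}\lambda^2\,\frac{ds}s\,dx\lesssim\sum_Jo_J^2|J|\Big(1+\frac{|J|+\dist(J,I)}{|I|}\Big)^{-5/4}\lesssim|I|, $$
which gives b) and $\lambda\lesssim1$.

For c), expand $\langle a\rangle_V-\langle a\rangle_{V'}$ using the pieces $a*(\eta')_\ell$, which have the primitives $\ell\,a*\eta_\ell$. After multiplication by $\Lip(\Phi)$, a piece with $\ell\ge s$ contributes $O(\epsilon(s/\ell)^{7/8}\lambda(x,s))$. A piece with $\ell<s$ contributes $O(\min(\epsilon,\ell/s)(s/\ell)^{5/8}\lambda(x,s))$. The sum is $O(\epsilon^{3/8}\lambda(x,s))$.
\end{proof}

Let $V$ have length $\sim\ell\lesssim s$ and lie within $O(\ell)$ of $y$. Double $V$ repeatedly until its length is $\sim s$, and then translate it to $x$ in steps of size $s$. The lemma gives
\begin{equation}\label{chain}
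|u(V)-u([x,x+s])|\lesssim(s/\ell)^{5/8}(1+|x-y|/s)^2\lambda(x,s).
\end{equation}

\begin{proposition}\label{decomp}
We have $K=K_1+K_2+K_3$, as follows. First,
$$ K_1(x,t)=\sum_{J\ \mathrm{dyadic}}\rho_J(x)\psi_{|J|}(t)\big(e_J+\phi^{|J|}(x+\sigma_1t)\big), $$
with $|e_J|\lesssim1$ and $|\phi^\ell(x)|\lesssim\lambda(x,\ell)$, and the series converges absolutely in $L^1(dt)$ for each $x$. Next, $K_2$ is a sum of two kernels $\pm\sum_{|J|=\ell}u(J)\rho_J(x)\varphi_{2\ell}(t)$, with $\varphi$ a Schwartz function. Finally, for bounded $\Psi$,
\begin{equation}\label{K3}
\Big|\int K_3(x,t)\Psi(t)\,dt\Big|\lesssim\int_0^\infty\!\!\int_\R\lambda(x,s+|\tau|)\frac{s^{1/4}}{(s+|\tau|)^{5/4}}|\Psi*\kappa_s(\tau)|\,d\tau\frac{ds}s.
\end{equation}
\end{proposition}

\begin{proof}
We begin with the paraproduct. Let $\mu^\ell(x)=\int U(x,t)\zeta_\ell(t)\,dt$ for $\ell_0\le\ell\le\ell_1$, and $\mu^\ell=0$ otherwise. We claim that, for a Schwartz function $\eta$,
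\begin{equation}\label{orth}
|\eta_s*\mu^\ell(x)|\lesssim\begin{cases}(s/\ell)^{1/4}\lambda(x,\ell)&\text{if }s\le\ell\text{ and }\int\eta=0,\\(\ell/s)^{3/8}\lambda(x,s)&\text{if }s\ge\ell.\end{cases}
\end{equation}
The first line follows from Lemma \ref{carleson} c). For the second, use that $\zeta$ is odd and $U(y,-t)=U(y-(2\sigma_0+1)t,t)$. These show that $\eta_s*\mu^\ell(x)$ equals
$$ \int_0^\infty\!\zeta_\ell(t)\!\int\big[\eta_s(x-y)-\eta_s(x-y-(2\sigma_0+1)t)\big]\big[U(y,t)-u([x,x+s])\big]dy\,dt. $$
The first bracket gains a factor $\ell/s$, and the second is bounded by \eqref{chain}.

Choose $\tilde\psi$ whose Fourier transform lies in $C_c^\infty(\R\setminus\{0\})$ and equals $-i\sgn(\sigma_1\xi)$ on the support of $\widehat\psi(-\sigma_1\xi)$. By \eqref{partition}, the operators
$$ \Delta_s\mu(x)=\int\psi_s(t)(\tilde\psi_s*\mu)(x+\sigma_1t)\,dt,\qquad s\in2^{\mathbb Z}, $$
form a Littlewood--Paley decomposition. By H\"older continuity and \eqref{orth}, $\sum_s\Delta_s\mu^\ell=\mu^\ell$ pointwise. Put $\phi^\ell=\sum_{\ell'}\tilde\psi_\ell*\mu^{\ell'}$ and
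$$ \nu^\ell=\sum_{\ell'\le\ell}\mu^{\ell'}-\sum_{s\le\ell}\sum_{\ell'}\Delta_s\mu^{\ell'}=\sum_{\ell'\le\ell<s}\Delta_s\mu^{\ell'}-\sum_{s\le\ell<\ell'}\Delta_s\mu^{\ell'}. $$
Summing \eqref{orth} with the help of Lemma \ref{carleson} a) gives
$$ |\phi^\ell|+\ell|(\phi^\ell)'|+|\nu^\ell|\lesssim\lambda(\cdot,\ell). $$
For fixed $\ell_0,\ell_1$ the left side also decays geometrically as $\ell\to0,\infty$, which justifies the rearrangements below.

For the main term, define $\varphi$ by
$$ \widehat\varphi(\xi)=\sum_{\ell\ge1}(\widehat\zeta-\pi\widehat\psi)(\ell\xi)=-\sum_{\ell<1}(\widehat\zeta-\pi\widehat\psi)(\ell\xi). $$
The two formulas show that $\varphi$ is a Schwartz function with mean zero, and $\zeta_\ell=\pi\psi_\ell+\varphi_\ell-\varphi_{2\ell}$. Let $c^\ell=\sum_{|J|=\ell}u(J)\rho_J$. By \eqref{partition} and \eqref{chain}, $|c^\ell(x)-u([x,x+\ell])|\lesssim\lambda(x,\ell)$.

Take $e_J=\pi u(J)$ for $\ell_0\le|J|\le\ell_1$ and $e_J=0$ otherwise, and let $K_2=c^{\ell_0/2}(x)\varphi_{\ell_0}(t)-c^{\ell_1}(x)\varphi_{2\ell_1}(t)$. Summation by parts shows that $K-K_1-K_2=\sum_\ell k^\ell$, where
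\begin{align*}
k^\ell={}&1_{[\ell_0,\ell_1]}(\ell)\big[(U-c^\ell(x))\zeta_\ell(t)+(c^\ell(x)-c^{\ell/2}(x))\varphi_\ell(t)\big]\\
&-\psi_\ell(t)\phi^\ell(x+\sigma_1t)+\nu^{\ell/2}(x)\gamma_\ell(t)-\nu^\ell(x)\gamma_{2\ell}(t).
\end{align*}
The last two terms telescope to zero. They are inserted so that $\int k^\ell dt=0$. Moreover, for $|t'-t|\le\ell$,
$$ |k^\ell(x,t)|+\Big(\frac\ell{|t'-t|}\Big)^{1/4}|k^\ell(x,t')-k^\ell(x,t)|\lesssim\frac{\lambda(x,\ell)}{\ell\,(1+|t|/\ell)^6}. $$
Using the cancellation of $\kappa$ if $s\le\ell$, and that of $k^\ell$ if $s>\ell$, we obtain
$$ |k^\ell(x,\cdot)*\kappa_s(\tau)|\lesssim\lambda(x,\ell)\frac{\ell\,s^{1/4}}{(\ell+s+|\tau|)^{9/4}}. $$
By Lemma \ref{carleson} a), the sum over $\ell$ is $O(\lambda(x,s+|\tau|)s^{1/4}(s+|\tau|)^{-5/4})$. Calder\'on's formula $k^\ell=c\int_0^\infty k^\ell*\kappa_s*\kappa_s\,ds/s$, which holds in $L^1(dt)$, now gives \eqref{K3}.
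\end{proof}

\section{Bounded symbols}\label{bounded}

\begin{proposition}\label{lip}
Assume \eqref{slopes}, $1<p_2,p_3<\infty$ and $\frac1r=\frac1{p_2}+\frac1{p_3}\ge1$. Then
$$ \Big\|\int K(x,t)f(x+\sigma_1t)g(x+\sigma_2t)\,dt\Big\|_{L^r(dx)}\lesssim\|f\|_{p_2}\|g\|_{p_3}. $$
\end{proposition}

\begin{proof}
Fix $1<v<\min(p_2,p_3)$ and let $\omega_J=[f]_{v,J}[g]_{v,J}$. For each part of the kernel we will bound the output by $\sum_J|H_J|$, with functions $H_J$ indexed by dyadic intervals such that
\begin{equation}\label{treegoal}
\sum_{J\in\cS}\int|H_J|\,\tilde\chi_I^{-2}\lesssim\omega_I|I|
\end{equation}
whenever $\cS$ is a level tree for $\omega$ with top $I$. This suffices. Since $\frac12<r\le1$, H\"older's inequality gives $\|\sum_{J\in\cS}|H_J|\|_r^r\lesssim\omega_I^r|I|$. By Lemma \ref{levels} and monotone convergence, $\|\sum_J|H_J|\|_r\lesssim\|M_vf\,M_vg\|_r$.

For $K_3$, apply \eqref{K3} to $\Psi(t)=f(x+\sigma_1t)g(x+\sigma_2t)$. Fix a dyadic number $\Gamma'\sim\Gamma$ with $\Gamma'\ge2\Gamma$. Let $H_J$ be $1_J(x)$ times the part of the right side of \eqref{K3} where $|J|/2<\Gamma'(s+|\tau|)\le|J|$. Split $s$ into the ranges $(\epsilon|J|/2,\epsilon|J|]$, with $\epsilon\le1/\Gamma'$ dyadic, and change variables to $y=x+\sigma_1\tau$, $z=x+\sigma_2\tau$. This gives
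$$ \|H_J\|_1\lesssim\lambda_J|J|\sum_\epsilon\epsilon^{1/4}S_J^{\epsilon\sigma_1,\epsilon\sigma_2}(f,g), $$
so \eqref{treegoal} follows from Theorem \ref{square}.

For $K_1$ and $K_2$, let $H_J$ be the output of the term indexed by $J$. Its kernel is $O_N(|J|^{-1}(1+(|x-c_J|+|t|)/|J|)^{-N})$ for every $N$. Passing to the variables $x+\sigma_1t$ and $x+\sigma_2t$, we see that $\int|H_J|\tilde\chi_J^{-2}\lesssim\omega_J|J|$. This settles $K_2$, which involves one scale at a time.

In the same way, the part of the double integral in which one of $x$, $x+\sigma_1t$, $x+\sigma_2t$ lies outside $I$ contributes to \eqref{treegoal} at most a constant times
$$ \omega_I\sum_{J\subseteq I}|J|\Big(1+\frac{\dist(c_J,I^c)}{|J|}\Big)^{-2}\lesssim\omega_I|I|. $$
So for $K_1$ it remains to estimate
$$ \sum_{J\in\cS}|\Lambda_J(f,g,h)|+\sum_{J\in\cS}|\Lambda_J(f\phi^{|J|},g,h)|, $$
with $f,g,h$ supported in $I$ and $|h|\le1$. The first sum is bounded by \eqref{AGstrong}. For the second, take independent random signs $\varepsilon_\ell$ and let $\phi=\sum\varepsilon_\ell\phi^\ell$, summed over the lengths occurring in $\cS$. Since $\phi^\ell=\mathbb E\,\varepsilon_\ell\phi$, the second sum is at most $\mathbb E\sum_J|\Lambda_J(f\phi,g,h)|$. Khintchine's inequality and the John--Nirenberg inequality for Carleson sequences give
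$$ \mathbb E\langle|\phi|^q\rangle_I\lesssim_q\Big\langle\Big(\sum_{J\subseteq I}\lambda_J^21_J\Big)^{q/2}\Big\rangle_I\lesssim_q1,\qquad 2\le q<\infty. $$
Now use \eqref{AGstrong} with an exponent in $(1,v)$, followed by H\"older's inequality.
\end{proof}

\begin{proposition}\label{allinf}
Theorem \ref{thm3} holds when all $q_i=\infty$.
\end{proposition}

\begin{proof}
After normalizing $a$ and the $b_i$, we can absorb the factors $m_{b_i}$ into $\Phi$. The trilinear form $\int T^{\ell_0,\ell_1}(f,g)h$ evaluates its arguments at the points $x+\sigma t$, with $\sigma\in\{0,\beta,1\}$. Any one of these points can serve as the output variable. The resulting operator is that of Proposition \ref{lip}, with $\sigma_0=-\sigma$ and with $\sigma_1,\sigma_2$ equal to the other two numbers minus $\sigma$.

The choice $\sigma=0$ proves the case $p\le1$. The three choices with $r=1$ bound the form on the three open edges of the triangle $\frac1{p_2}+\frac1{p_3}+\frac1{p'}=1$, and Riesz--Thorin interpolation gives the interior.

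As $\beta\to0$, the choices $\sigma=0$ and $\sigma=\beta$ satisfy \eqref{slopes} with a fixed $\Gamma$. They cover all exponents with $p_3<\infty$. As $\beta\to1$, the same is true of $\sigma=1$ and $\sigma=\beta$, which cover $1<p<\infty$.
\end{proof}

\section{Proof of the main theorems}\label{mainproof}

\begin{proposition}\label{lift}
Let $\beta\ne0,1$, $1<v_2,v_3<\infty$ and $\frac1r=\frac1{v_2}+\frac1{v_3}$. Suppose that $\|\Phi\|_\infty\le1$ and that, for all truncations,
$$ \|T^{\ell_0,\ell_1}(\vec b;f,g)\|_r\le\prod_i\|b_i\|_\infty\,\|f\|_{v_2}\|g\|_{v_3}. $$
Let $0<p<r$ and $H=\prod_iMb_i\cdot M_{v_2}f\,M_{v_3}g$. Then
$$ \|T^{\ell_0,\ell_1}(\vec b;f,g)\|_p\lesssim\|H\|_p,\qquad\|T^{\ell_0,\ell_1}(\vec b;f,g)\|_{p,\infty}\lesssim\|H\|_{p,\infty}. $$
The constants depend on $\beta$ only through an upper bound for $|\beta|$ and, if $r\le1$, for $|1-\beta|^{-1}$.
\end{proposition}

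\begin{proof}
We may take the $b_i$ real. Write $T^{\ell_0,\ell_1}=\sum_JT_J$, where $T_J=1_JT^{|J|,|J|}$ and $\ell_0\le|J|\le\ell_1$. Only finitely many $J$ matter. Let $\omega_J=\prod_i[b_i]_{1,J}\,[f]_{v_2,J}[g]_{v_3,J}$. We claim that for each level tree $\cS$ with top $I$,
\begin{equation}\label{localr}
\Big\|\sum_{J\in\cS}T_J(\vec b;f,g)\Big\|_r\lesssim\omega_I|I|^{1/r}.
\end{equation}
Normalize each factor of $\omega$ to have maximum $1$ on $\cS$. We may restrict $f$ and $g$ to a fixed dilate of $I$.

The function $d(x)=\min_{J\in\cS}(|J|+\dist(x,J))$ is positive and $1$-Lipschitz. A primitive $B_i$ of $b_i$ satisfies $|B_i(x)-B_i(y)|\le|x-y|+d(x)$. Hence
$$ \tilde B_i(x)=\inf_y\,(B_i(y)+|x-y|) $$
is $1$-Lipschitz, and $|B_i-\tilde B_i|\le d$. Put $\tilde b_i=\tilde B_i'$.

The maximal dyadic intervals $W\subset I$ outside $\cS$ partition $I$, and
$$ \sum_{J\in\cS}T_J=1_IT^{\ell_0,|I|}-\sum_W1_WT^{\ell_0,|W|}. $$
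The term of $W$ only sees $f$ and $g$ on a fixed dilate of $W$, and the parent of $W$ lies in $\cS$. So the hypothesis gives \eqref{localr} with $\tilde b_i$ in place of $b_i$.

Let $\Omega=\bigcup_{J\in\cS}J\times\{|J|/2\le|t|\le2|J|\}$. On $\Omega$ we have $d(x),d(x+t)\le3|t|$ and $|m_{b_i}|\lesssim1$. The error made in replacing $b_i$ by $\tilde b_i$ is therefore at most a constant times
$$ E(x)=\int1_\Omega(x,t)\frac{d(x)+d(x+t)}{t^2}|f(x+\beta t)g(x+t)|\,dt. $$

Suppose first that $r>1$. The term containing $d(x)$ is $O(M_vf\,M_{v'}g)$, and we can choose $v<v_2$ with $v'<v_3$. Pair the other term with $h\in L^{r'}$ and integrate in $t$ with $y=x+t$ fixed. The result is $O(\int|g|\,M_vf\,M_{v'}h)$, where we now choose $r<v<v_2$. Thus $\|E\|_r\lesssim|I|^{1/r}$.

If $r\le1$ it is enough to show $\|E\|_1\lesssim|I|$. For $j\ge0$ let $\Omega_j$ be the part of $\Omega$ where $\max(d(x),d(x+t))/|t|\in(2^{1-j},2^{2-j}]$. Then $\iint_{\Omega_j}dx\,dt/|t|\lesssim|I|$. Hence the part of $\Omega_j$ on which $|f|,|g|\le2^{j/4}$ contributes $O(2^{-j/2}|I|)$. If the region of $J$ meets $\Omega_j$, then $d\sim2^{-j}|J|$ on a subset of $7J$ of measure $\gtrsim2^{-j}|J|$. These $J$ therefore have total length $O(2^j|I|)$. On each of them, the change of variables $(x,t)\mapsto(x+\beta t,x+t)$ and Chebyshev's inequality bound the remaining part of $\Omega_j$ by
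$$ C|1-\beta|^{-1}2^{-j}|J|\big(2^{-j(v_2-1)/4}+2^{-j(v_3-1)/4}\big). $$
Summing in $J$ and $j$ finishes the proof of \eqref{localr}.

Let $T_j$ be the sum over the level trees with $2^j\le\omega_J<2^{j+1}$. It is supported in $\{H\ge2^j\}$, and $\|T_j\|_r^r\lesssim2^{jr}|\{H\ge2^j\}|$. Choose $\epsilon>0$ with $(1-\epsilon)r>p$. Chebyshev's inequality at the heights $2^{N-\epsilon(N-j)}$ gives
$$ \Big|\Big\{\Big|\sum_jT_j\Big|>C2^N\Big\}\Big|\lesssim\sum_{j\le N}2^{-(1-\epsilon)r(N-j)}|\{H\ge2^j\}|. $$
Both conclusions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{allinf} we may assume that some $q_i$ is finite. Choose $v_j\in(1,p_j)$ so large that $r>p$. If $\frac1{p_2}+\frac1{p_3}<1$, arrange also that $r>1$. Proposition \ref{allinf} supplies the hypothesis of Proposition \ref{lift}, up to a constant factor which is uniform in the stated cases. Conclude by the maximal theorem and H\"older's inequality, in its weak form if some $q_i=1$.
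\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
For Schwartz functions the principal value $T_\beta(f_1,f_2,f_3)(x)$ exists and is continuous in $\beta\in\R$. The positive statements are the case $\Phi=1$, $k=1$ of Theorem \ref{thm3}. For the converses put $h_j(x)=\chi(x/R)(1+x^2)^{-1/(2p_j)}$, with $R$ large, so that $\|h_j\|_{p_j}\lesssim(\log R)^{1/p_j}$.

Suppose $p_i\le1$. Take $f_i=\chi$ and $f_j=h_j$ for $j\ne i$. For $C_\beta\le x\le R/C_\beta$ the integrand of $T_\beta$ has one sign. If $i=1$, restrict it to $-3x\le t\le-2x$, where $m_{f_1}\sim1/x$. If $i=2,3$, it is supported where $|t|\sim x$, and $f_i=1$ on a $t$-interval of length $\sim1$. In each case
$$ |T_\beta(f_1,f_2,f_3)(x)|\gtrsim x^{-1-\sum_{j\ne i}1/p_j}\ge x^{-1/p}. $$
The left side of \eqref{main} is then $\gtrsim(\log R)^{1/p}$, while the right side is $\lesssim(\log R)^{1/p-1/p_i}$. If $p=\infty$, taking $f_1=f_2=\chi(\cdot/R)$ and $R\to\infty$ would bound the Hilbert transform on $L^\infty$.

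By Fatou's lemma, a bound that is uniform as $\beta\to0$ or $\beta\to1$ passes to $T_0$ or $T_1$. For $T_0$ with $p_1=p_3=\infty$, letting $f_1\to1$ again contradicts the unboundedness of the Hilbert transform on $L^\infty$. For $T_1$ with $\frac1{p_2}+\frac1{p_3}\ge1$, take $f_1=h_1$ and $f_2=f_3=\chi$. The output is $\gtrsim x^{-1-1/p_1}\ge x^{-1/p}$ in absolute value on $[4,R]$, and $\frac1p>\frac1{p_1}$.
\end{proof}

\section{Box norm estimates}\label{box}

We turn to Theorem \ref{square}. From now on $p,q,r$ are real coordinates, and $Q,P,U$ are dyadic squares. Functions on $\R^2$ are bounded by $1$, and we may take them real. A \emph{rectangle} is a product of two measurable sets.

Fix $|\delta|\le1$. If $Q$ has center $(p_Q,q_Q)$ and side $\ell=\ell(Q)$, let $Q^\delta$ be the square with center $\xi_Q^\delta=(p_Q+\delta q_Q,q_Q)$ and side $10\ell$. For $Q\subseteq P$ we have $Q^\delta\subseteq P^\delta$, and $\xi_Q^\delta$ is at distance at least $4\ell(P)$ from the complement of $P^\delta$. Put
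$$ w_Q^\delta(\xi)=|Q|^{-1}(1+|\xi-\xi_Q^\delta|/\ell)^{-20}. $$
Let $\Gamma_Q^\delta$ be the Gaussian $\gamma_{2\ell}\otimes\gamma_{2\ell}$ centered at $\xi_Q^\delta$. If $Q=Q_0\subset Q_1\subset\dots\subset Q_N=P$ are successive ancestors, then
\begin{equation}\label{ancestors}
\Gamma_Q^\delta1_{P^\delta}\lesssim\sum_{j=0}^N2^{-100j}|Q_j|^{-1}1_{Q_j^\delta}.
\end{equation}
The box norm
$$ \|F\|_\square=\Big(\int_{\R^4}|F(x,y)F(x,y')F(x',y)F(x',y')|\Big)^{1/4} $$
is monotone and satisfies the triangle inequality. Let $\|F\|_{Q,\delta}=\|F\sqrt{\Gamma_Q^\delta}\|_\square$.

Define $L_Q(F,G)$ and $D_Q(F,G)$ to be the $L^1$ and $L^2$ norms of
$$ \int F(x,y)G(z,y)\kappa_s(y-q)\,dy $$
with respect to the measure
$$ \gamma_s(x-p)\gamma_s(z-p-\delta q)\,dx\,dz\,\frac{dp\,dq}{|Q|}\frac{ds}s,\qquad(p,q)\in Q,\quad\ell/2<s\le\ell. $$

\begin{lemma}\label{energy}
For every tree $\cS$ with top $P$,
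$$ \sum_{Q\in\cS}|Q|D_Q(F,G)^2\lesssim|P|\max_{Q\in\cS}\|F\|_{Q,0}^2\max_{Q\in\cS}\|G\|_{Q,\delta}^2. $$
\end{lemma}

\begin{proof}
Normalize both maxima to be $1$; the bound $|F|,|G|\le1$ plays no role here. Let
$$ H_F(y,y')=\int F(x,y)F(x,y')\gamma_s(x-p)\,dx, $$
and define $H_G$ likewise with $\gamma_s(z-r)$. With norms and inner products taken in $L^2(\gamma_s(y-q)\gamma_s(y'-q)\,dy\,dy')$, put
$$ e=\langle H_F,H_G\rangle,\qquad e_F=\|H_F\|^2,\qquad d_F=\|s\partial_pH_F\|^2,\qquad d_G=\|s\partial_rH_G\|^2. $$
These are functions of $(p,q,r,s)$. Note that
$$ e=\iint\Big(\int F(x,y)G(z,y)\gamma_s(y-q)\,dy\Big)^2\gamma_s(x-p)\gamma_s(z-r)\,dx\,dz. $$
Let $d$ be the same expression with $\kappa_s(y-q)$ in place of $\gamma_s(y-q)$, and let $d_F'\ge0$ be obtained from $e_F$ by this replacement in both $y$ and $y'$. The heat equation $\partial_s\gamma_s=s\gamma_s''$ gives
\begin{align}
2d&=s^2(\partial_p^2+\partial_q^2+\partial_r^2)e-s\partial_se,\label{heat1}\\
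2d_F+2d_F'&=s^2(\partial_p^2+\partial_q^2)e_F-s\partial_se_F.\label{heat2}
\end{align}

We integrate on the plane $r=p+\delta q$, over $\mathcal R=\bigcup_{Q\in\cS}Q\times(\ell(Q)/2,\ell(Q)]$, with respect to $dp\,dq\,ds/s$. The derivatives along the plane are $V_1=\partial_p+\partial_r$ and $V_2=\partial_q+\delta\partial_r$, and
$$ \partial_p^2+\partial_q^2+\partial_r^2=V_1(\partial_p+(1+\delta^2)\partial_r)+V_2(\partial_q-\delta\partial_r)-(2+\delta^2)\partial_p\partial_r. $$
The boundary of $\mathcal R$ has area $O(|P|)$. Indeed, the top and the bottom each have area $|P|$. A lateral face belonging to $Q$ lies over the boundary of a square $W$ with $\ell(W)\ge\ell(Q)$, where $W$ is either $P$ or a maximal dyadic subsquare of $P$ outside $\cS$. The faces over $\partial W$ have total area $O(|W|)$.

On the closure of $\mathcal R$ we have $|e|+s|\nabla_{p,q,r}e|\lesssim1$, by the Cauchy--Schwarz inequality and the normalization. The same holds for $e_F$. So the divergence theorem and \eqref{heat1} give
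$$ \int_{\mathcal R}d\lesssim|P|+\int_{\mathcal R}s^2|\partial_p\partial_re|\le|P|+\int_{\mathcal R}(d_F+d_G). $$
On $e_F$, which does not depend on $r$, we have $\partial_p=V_1$ and $\partial_q=V_2$. Hence \eqref{heat2} gives $\int_{\mathcal R}d_F\lesssim|P|$. The same argument applies to $d_G$, since on $\|H_G\|^2$ we have $\partial_r=V_1$ and $\partial_q=V_2-\delta V_1$. Finally, $\int_{\mathcal R}d$ is the sum to be estimated.
\end{proof}

Let $0<\theta\le\frac14$ and $\fm(R,Q)=|R|^{1-\theta}|Q|^\theta$. We call $F$ \emph{$(\theta,\mu)$-spread on $Q^\delta$} if
$$ \int_R|F|\le\mu\,\fm(R,Q)\quad\text{for every rectangle }R\subseteq Q^\delta. $$
By the layer cake formula and Jensen's inequality, this implies
\begin{equation}\label{layer}
\int_{Q^\delta}|F(x,y)|A(x)B(y)\le\mu|Q|^\theta\Big(\int_{Q^\delta}A(x)B(y)\Big)^{1-\theta}\qquad(0\le A,B\le1).
\end{equation}
For $X\subseteq\R$, let $X_Q=[1_X]_{1,V}$, where $V$ is the relevant side of $Q^0$ or $Q^\delta$. It will always be clear which side is meant. These densities do not decrease on passing to a subsquare.

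\begin{lemma}\label{spreadbox}
Let $F$ be supported in $X\times Y\subseteq P^\delta$ and be $(\theta,\mu)$-spread on $Q^\delta$ for all $Q$ in a tree $\cS$ with top $P$. Then, for $Q\in\cS$,
$$ \|F\|_{Q,\delta}\lesssim\mu^{1-\theta}(X_QY_Q)^{1/2-\theta+\theta^2}. $$
\end{lemma}

\begin{proof}
Assume $F\ge0$. Let $Q'\in\cS$ contain $Q$, and put $R=(X\times Y)\cap(Q')^\delta$. Give the two sides of $R$ their normalized measures. Then \eqref{layer} reads $\mathbb EFAB\le\nu(\mathbb EA\,\mathbb EB)^{1-\theta}$, with $\nu=\mu(|R|/|Q'|)^{-\theta}$. We use this with $A=F(\cdot,y')$ and $B=F(x',\cdot)$, then with the powers $1-\theta$ of the row and column averages, and then with $A=B=1$:
\begin{align*}
|R|^{-2}\|F1_R\|_\square^4&\le\nu\,\mathbb E_{x',y'}F(x',y')\big(\mathbb E_xF(x,y')\,\mathbb E_yF(x',y)\big)^{1-\theta}\\
&\le\nu^2(\mathbb EF)^{2(1-\theta)^2}\le\nu^{2+2(1-\theta)^2}.
\end{align*}
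The left side is also at most $1$, so it is at most $\nu^{4-4\theta}$. Thus
$$ |Q'|^{-1/2}\|F1_R\|_\square\le\mu^{1-\theta}(|R|/|Q'|)^{1/2-\theta+\theta^2}. $$
Since $|R|/|Q'|\lesssim X_QY_Q$, the lemma follows from \eqref{ancestors}.
\end{proof}

\section{Reduction to spread functions}\label{extrap}

In this section we write $Q^*=Q^\delta$ and $w_Q=w_Q^\delta$. Let $\cT$ be a tree, and for $Q\in\cT$ let $L_Q$ be a seminorm on bounded measurable functions. For a subtree $\cS$ put
$$ \cL_\cS(F)=\sup_{\|\lambda\|_C\le1}\sum_{Q\in\cS}\lambda_Q|Q|L_Q(F). $$

\begin{proposition}\label{absorb}
Let $0<\theta\le\frac14$. Assume the following for $|F|\le1$.
\begin{itemize}
\item[a)] $L_Q(F)\le(\int|F|w_Q)^{1-\theta^2}$ for $Q\in\cT$.
\item[b)] Let $\cS$ be a subtree with top $P$. If $F$ is supported in a rectangle $R\subseteq P^*$ and is $(\theta,\mu)$-spread on $Q^*$ for all $Q\in\cS$, then $\cL_\cS(F)\le\mu^{1-\theta}\fm(R,P)$.
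\end{itemize}
Then for every subtree $\cS$ with top $P$, every rectangle $R$ and every $|F|\le1_R$,
\begin{equation}\label{conclusion}
\cL_\cS(F)\le C_\theta|P|\Big(\int|F|w_P\Big)^{1-\theta}\Big(\int_Rw_P\Big)^{\theta-\theta^2}.
\end{equation}
\end{proposition}

\begin{proof}
If $Q\subseteq P$, then $w_Q\lesssim(\ell(Q)/\ell(P))^{18}w_P$ off $P^*$. So a) gives
\begin{equation}\label{tail}
\cL_\cS(F1_{(P^*)^c})\lesssim|P|\Big(\int|F|w_P\Big)^{1-\theta^2}.
\end{equation}
Let $\Theta$ be the least constant such that
$$ \cL_\cS(F)\le\Theta\,\|F\|_1^{1-\theta}\fm(R,P)^\theta $$
for all subtrees $\cS$ with top $P$, all rectangles $R$ of finite measure and all $|F|\le1_R$. It is finite by a), because $\cT$ is finite and $\|F\|_1\le|R|$. In view of \eqref{tail}, it suffices to show $\Theta\lesssim1$.

Fix $\cS,P,R$, a nonzero $F$, and $\lambda$ with $\|\lambda\|_C\le1$. Let $K\ge1$ be a large constant; the implicit constants below do not depend on it. Put
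$$ N=\|F\|_1^{1-\theta}\fm(R,P)^\theta,\qquad\mu=K\|F\|_1/\fm(R,P). $$

\emph{Splitting the tree.} Let $\Sigma_Q=\sum_{Q\subseteq Q'\subseteq P}\lambda_{Q'}^2$. The level sets of $\lfloor K\Sigma_Q\rfloor$ split $\cS$ into subtrees $\cU$, and we denote the top of $\cU$ by $U$. On $\cU\setminus\{U\}$ the sequence $\lambda$ has Carleson norm at most $K^{-1/2}$. The number of tops $U\subseteq P'$ containing a given point is at most $2+K\sum_{Q\subseteq P'}\lambda_Q^21_Q$. Hence $\sum_{U\subseteq P'}|U|\le3K|P'|$ for all dyadic $P'$.

For $(p,q)\in U$, the integral $\int|H|w_U$ is bounded by a constant times the planar maximal function of $H$ at $(p+\delta q,q)$. Carleson's embedding and Kolmogorov's inequality therefore give, for $0<\epsilon<1$,
$$ \sum_\cU|U|\Big(\int|H|w_U\Big)^{1-\epsilon}\lesssim_\epsilon K\|H\|_1^{1-\epsilon}|P|^\epsilon. $$
In particular,
\begin{equation}\label{packing}
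\sum_\cU|U|\Big(\int|F|w_U\Big)^{1-\theta^2}\lesssim KN,\qquad\sum_\cU\fm(R\cap U^*,U)\lesssim K\fm(R,P).
\end{equation}
By a) and $\lambda_U\le1$, the tops contribute $O(KN)$ to $\sum_Q\lambda_Q|Q|L_Q(F)$.

\emph{Splitting the function.} Go through the squares $Q\in\cS$ in order of decreasing size. As long as the remaining part of $F$ is not $(\theta,\mu)$-spread on $Q^*$, choose a rectangle that witnesses this and remove the remaining part of $F$ on it. This produces disjointly supported pieces $F_i$, rectangles $R_i$ and squares $Q_i\in\cS$, with $|F_i|\le1_{R_i}$, $R_i\subseteq Q_i^*$ and $\|F_i\|_1>\mu\fm(R_i,Q_i)$. These inequalities force $\|F_i\|_1\ge\mu^{1/\theta}|Q_i|$, so the process stops.

For each $\cU$ write $F=F_\cU^1+F_\cU^2+F_\cU^3+F_\cU^4$, where
\begin{itemize}
\item $F_\cU^1$ is the sum of the $F_i$ with $\ell(Q_i)>\ell(U)$;
\item $F_\cU^2=(F-F_\cU^1)1_{(U^*)^c}$;
\item $F_\cU^3$ is $1_{U^*}$ times the sum of those $F_i$ for which $Q_i^*$ meets $Q^*$ for some $Q\in\cU$ with $\ell(Q)=\ell(Q_i)$;
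\item $F_\cU^4$ is the rest.
\end{itemize}

\emph{The pieces removed at larger scales.} The $F_\cU^1$ contribute at most
$$ \sum_i\ \sum_{P'\in\cS,\ \ell(P')=\ell(Q_i)}\cL_{\{Q\in\cS:Q\subseteq P'\}}(F_i). $$
For the $O(1)$ squares $P'$ with $(P')^*\cap Q_i^*\ne\emptyset$, use the definition of $\Theta$. The others contribute $O(\|F_i\|_1^{1-\theta^2}|Q_i|^{\theta^2})$ in total, by \eqref{tail}. Altogether we get at most a constant times
$$ (1+\Theta)\sum_i\|F_i\|_1^{1-\theta}\fm(R_i,Q_i)^\theta\le(1+\Theta)\mu^{-\theta}\|F\|_1=(1+\Theta)K^{-\theta}N. $$

\emph{The tails.} The $F_\cU^2$ contribute $O(KN)$, by \eqref{tail} and \eqref{packing}.

\emph{The pieces removed near $\cU$.} Each $F_i$ occurs in $F_\cU^3$ for $O(1)$ trees $\cU$, so $\sum_\cU\|F_\cU^3\|_1\lesssim\|F\|_1$. By H\"older's inequality and \eqref{packing}, the contribution of these functions on the collections $\cU\setminus\{U\}$ is at most
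$$ K^{-1/2}\Theta\sum_\cU\|F_\cU^3\|_1^{1-\theta}\fm(R\cap U^*,U)^\theta\lesssim K^{\theta-1/2}\Theta N. $$

\emph{The spread part.} Let $Q\in\cU$, and let $F_i$ be a piece removed at $Q$ or earlier, with $Q_i^*$ meeting $Q^*$. Either $\ell(Q_i)>\ell(U)$, or the ancestor of $Q$ of side $\ell(Q_i)$ belongs to $\cU$. In both cases $F_i$ is absent from $F_\cU^4$. So $F_\cU^4$ is $(\theta,\mu)$-spread on $Q^*$, and it is supported in $R\cap U^*$. By b) and \eqref{packing}, these functions contribute
$$ O(\mu^{1-\theta}K\fm(R,P))=O(K^{2-\theta}N). $$

Adding up, we find $\Theta\le C_\theta K^2+C_\theta(K^{-\theta}+K^{-1/4})\Theta$. Choose $K$ large and absorb the last term.
\end{proof}

\section{Proof of Theorem \ref{square}}\label{squareproof}

We apply Proposition \ref{absorb} twice, first in $G$ and then in $F$. Write $\cL_\cS(F,G)$ for the quantity $\cL_\cS$ formed from $L_Q(F,G)$.

\begin{proposition}\label{planar}
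Let $0<\vartheta\le\frac14$, $\theta=\vartheta^2$ and $0<d\le1$. Let $\cT$ be a tree with top $P_0$, and $|F|,|G|\le1$. Suppose that, for $Q\in\cT$ and $j\ge0$, the average of $|G|$ on every horizontal slice of $2^jQ^\delta$ is at most $d$. Then
$$ \cL_\cT(F,G)\lesssim_\vartheta|P_0|\,d^{1-\vartheta}\Big(\int|F|w_{P_0}^0\Big)^{1-\theta}. $$
\end{proposition}

\begin{proof}
For any $F$ and $G'$ we have
\begin{equation}\label{trivial}
L_Q(F,G')\lesssim\int|F(x,y)|B(y)\Gamma_Q^0(x,y)\,dx\,dy,
\end{equation}
where $B(y)=\int|G'(z,y)|\gamma_{2\ell(Q)}(z-p_Q-\delta q_Q)\,dz$. For $G'=G$ this gives $L_Q(F,G)\lesssim d\int|F|w_Q^0$. So a small multiple of $d^{\vartheta-1}L_Q(\cdot,G)$ satisfies hypothesis a) of Proposition \ref{absorb}, with exponent $\theta$ and shear $0$. It remains to verify b), because \eqref{conclusion} with $R=\R^2$ is then our claim.

Let $\cS$ be a subtree with top $P$. Let $F$ be supported in $X\times Y\subseteq P^0$ and be $(\theta,\mu)$-spread on $Q^0$ for $Q\in\cS$. We may assume $\mu\le100$, since every $|F|\le1$ is $(\theta,100)$-spread. We must show
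\begin{equation}\label{goalb}
\cL_\cS(F,G)\lesssim d^{1-\vartheta}\mu^{1-\theta}(|X||Y|)^{1-\theta}|P|^\theta.
\end{equation}
Fix a level tree $\cS'\subseteq\cS$ for $X_QY_Q$, with top $P'$, and put $\xi=X_{P'}$. We claim that a small multiple of $(\mu\xi)^{\theta-1}L_Q(F,\cdot)$, $Q\in\cS'$, satisfies the hypotheses of Proposition \ref{absorb}, with exponent $\vartheta$ and shear $\delta$.

For a), combine \eqref{trivial}, \eqref{ancestors} and \eqref{layer}. The average of $B$ over the vertical side of $Q_j^0$ is $O(2^{20j}\int|G'|w_Q^\delta)$. Hence
$$ L_Q(F,G')\lesssim\mu\Big(\xi\int|G'|w_Q^\delta\Big)^{1-\theta}\lesssim(\mu\xi)^{1-\theta}\Big(\int|G'|w_Q^\delta\Big)^{1-\vartheta^2}. $$

For b), let $\cS''\subseteq\cS'$ be a subtree with top $P''$. Let $G'$ be supported in $Z\times Y'\subseteq(P'')^\delta$ and be $(\vartheta,\mu')$-spread on $Q^\delta$ for $Q\in\cS''$. Replacing $F$ by $F'=F1_{\R\times Y'}$ does not change $L_Q(F,G')$. The Cauchy--Schwarz inequality in $x,z$ gives
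$$ L_Q(F',G')\lesssim(\xi Z_Q)^{1/2}D_Q(F',G'). $$
Let $\cU\subseteq\cS''$ be a level tree for $Z_QY_Q'$, with top $U$. We use the Cauchy--Schwarz inequality in $Q$, Lemma \ref{energy}, and Lemma \ref{spreadbox} for $F'$ on $\cS$ and for $G'$ on $\cS''$. This yields
\begin{align*}
\cL_\cU(F,G')&\lesssim|U|(\xi Z_U)^{\frac12}\,\mu^{1-\theta}(\xi Y_U')^{\frac12-\theta+\theta^2}(\mu')^{1-\vartheta}(Z_UY_U')^{\frac12-\vartheta+\vartheta^2}\\
&\le|U|(\mu\xi)^{1-\theta}(\mu'Z_UY_U')^{1-\vartheta},
\end{align*}
where the second line uses $\vartheta^2=\theta$. For $(p,q)\in U$ we have $Z_UY_U'\le M1_Z(p+\delta q)M1_{Y'}(q)$. So Lemma \ref{levels}, followed by Kolmogorov's inequality in $p$ and then in $q$, gives
$$ \sum_\cU|U|(Z_UY_U')^{1-\vartheta}\lesssim(|Z||Y'|)^{1-\vartheta}|P''|^\vartheta. $$
This proves the claim.

Now apply \eqref{conclusion} on $\cS'$ to $G1_R$, with $R=\R\times Y$. We have $\int_Rw_{P'}^\delta\lesssim Y_{P'}$ and, by the assumption on slices, $\int_R|G|w_{P'}^\delta\lesssim dY_{P'}$. Therefore
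$$ \cL_{\cS'}(F,G)\lesssim|P'|(\mu\xi)^{1-\theta}(dY_{P'})^{1-\vartheta}Y_{P'}^{\vartheta-\vartheta^2}=|P'|\,d^{1-\vartheta}(\mu X_{P'}Y_{P'})^{1-\theta}. $$
Summing over $\cS'$, again by Lemma \ref{levels} and Kolmogorov's inequality, we obtain \eqref{goalb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
We may assume $I=[0,1)$ and $\|\lambda\|_C=1$. By the level set decomposition used for \eqref{AGstrong}, it is enough to prove
\begin{equation}\label{restricted}
\sum_{J\in\cS}\lambda_J|J|S_J^{\alpha_1,\alpha_2}(f,g)\lesssim_\vartheta(d_1d_2)^{1-\vartheta}
\end{equation}
for small $\vartheta>0$, when $f,g$ are real, $|f|,|g|\le1$, and $[f]_{1,J}\le d_1\le1$, $[g]_{1,J}\le d_2\le1$ on $\cS$. Put
$$ F(x,y)=f(x+\alpha_1y),\qquad G(z,y)=g(z+\alpha_2y),\qquad\delta=\alpha_1-\alpha_2. $$
For a dyadic square $Q\subset[-1,2)\times[0,1)$ and $J\in\cS$, write $Q\sim J$ if $\ell(Q)=|J|$ and $p+\alpha_1q\in J$ for some $(p,q)\in Q$. The squares related to some $J$ form at most three trees, with tops of side $1$.

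In $L_Q(F,G)$ substitute $y=q+t$, $x=y_1-\alpha_1q$ and $z=y_2-\alpha_2q$. The inner integral becomes $\int f(y_1+\alpha_1t)g(y_2+\alpha_2t)\kappa_s(t)\,dt$, and both Gaussians become centered at $p+\alpha_1q$. Hence $S_J^{\alpha_1,\alpha_2}(f,g)\lesssim L_Q(F,G)$ when $Q\sim J$. The squares related to $J$ cover a strip of area $|J|$. So the left side of \eqref{restricted} is at most a constant times
$$ \sum_Q\tilde\lambda_Q|Q|L_Q(F,G),\qquad\tilde\lambda_Q=\sum_{J:\,Q\sim J}\lambda_J. $$
Each $Q$ is related to $O(1)$ intervals. Each $J$ is related to $O(\ell(P)/|J|)$ subsquares of a given $P$, and to none unless $J$ lies in an interval of length $O(\ell(P))$ determined by $P$. Thus $\|\tilde\lambda\|_C\lesssim1$.

If $Q\sim J$, the average of $|G|$ on a horizontal slice of $2^jQ^\delta$ is an average of $|g|$ over an interval of length $10\cdot2^j|J|$ within $O(2^j|J|)$ of $J$. It is therefore $O(d_2)$. In the same way $\int|F|w_{P_0}^0\lesssim d_1$ for each top $P_0$. Proposition \ref{planar} gives \eqref{restricted}.
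\end{proof}

\section{Operators from the water wave problem}

Let $\beta\notin\{0,1\}$, $1<p_2,p_3\le\infty$ and $\frac1r=\frac1{p_2}+\frac1{p_3}>0$. For Lipschitz $A$ and Schwartz $f,g$, Theorem \ref{thm3} with $\Phi(z)=z^N$ and $k=0$ gives
\begin{multline*}
\Big\|p.v.\int_\R\Big(\frac{A(x+t)-A(x)}t\Big)^Nf(x+\beta t)g(x+t)\frac{dt}t\Big\|_r\\
\le C(N+1)\|A'\|_\infty^N\|f\|_{p_2}\|g\|_{p_3},
\end{multline*}
with $C$ independent of $N$. The principal value exists almost everywhere: since $f(x+\beta t)-f(x)=O(t)$, this follows from the corresponding classical fact for the linear commutators. This is the polynomial bound asked for in the last section of \cite{P}. We do not claim that linear growth is optimal; for the linear commutators with real $A$ it is not \cite{HMP}.

The choice $\Phi(z)=(1+iz)^{-1}$, with $A$ real, gives the analogue of the Cauchy integral for an arbitrary Lipschitz constant. The operators of \cite{W} with one average dropped are of the form \eqref{general} with $q_1=2$.

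\end{document}
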